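\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tb}{\overline T}
\numberwithin{equation}{section}

\begin{document}
\title[Freeness of the sample mean and polynomial statistics]{Freeness of the sample mean and polynomial statistics of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the semicircle law is characterized by freeness of the sample mean and the sample central moment of any order. The same holds for every translation invariant form that satisfies an explicit generic condition. The variables may be unbounded: one moment of positive order suffices, and for central moments of even order none is needed. For an arbitrary polynomial and a law with all moments, freeness from the sample mean forces compact support and an algebraic Cauchy transform.
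\end{abstract}
\maketitle

\section{Introduction}

Freeness, introduced by Voiculescu, is the form that independence takes for large random matrices, and in the resulting theory the semicircle law replaces the Gaussian law; see \cite{VDN}, \cite{NS}. Characterization theorems are a sensitive test of this correspondence. Some carry over, for instance Bernstein's theorem \cite{Ni}. Others do not. There are non-semicircular laws with finitely many nonzero free cumulants \cite{BV95}, and because of them the theorems of Cram\'er, Marcinkiewicz and Darmois--Skitovich fail \cite{Le}, \cite{CG}.

In classical probability only a Gaussian sample has independent mean and variance \cite{KS}, \cite{Z51}. Linnik and his school asked what happens when the variance is replaced by a polynomial statistic of higher degree; see \cite[Ch.~4]{KLR}. Zinger \cite{Z58} showed that independence of two suitable polynomial statistics makes all moments finite. The characterization itself proved difficult even for the central moment of order $k$ of a sample of size $n$. Laha, Lukacs and Newman \cite{LLN} obtained it when $n-1$ does not divide $(k-1)!$, and Linnik \cite{Li} for large $n$ under arithmetic conditions on $k$. The theorems of Anosov \cite{An} and Klebanov \cite{Kl} on definite statistics apply to even $k$ and to laws with a density.

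In free probability the question has, to our knowledge, been answered only up to degree two. Hiwatashi, Nagisa and Yoshida \cite{HNY} characterized the semicircle law by freeness of a linear and a quadratic form in bounded variables. Their theorem was extended by Lehner \cite{Le}, and Bo\.zejko and Bryc \cite{BB} gave a regression version. Chistyakov, G\"otze and Lehner \cite{CGL}, whose paper is our starting point, replaced boundedness by a finite second moment. For further results on quadratic forms see \cite{EL}, \cite{EHH}.

Here we treat all degrees. We prove the characterization for central moments of every order and every sample size at which they are nonzero, with no arithmetic restriction, and for a generic translation invariant form of each degree. We also prove a free version of Zinger's theorem, whose conclusion is boundedness. For completely arbitrary polynomials we obtain strong restrictions on the law, but we do not prove that it must be semicircular.

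The method is as follows. Freeness gives two algebraic identities for the $R$-transform. The first corresponds to Linnik's differential equation for the characteristic function. Linnik examines his equation at a zero, whose multiplicity must solve a determining equation in positive integers; this is the source of the arithmetic conditions. We examine the first identity at a pole on the Riemann surface of the $R$-transform and also find a determining equation. Its unknown, however, is an unrestricted complex number. Its roots are excluded by the second identity, which involves two independent variables and has no commutative counterpart.

Section~2 contains the statements. Section~3 deals with unbounded operators and Section~4 with mixed free cumulants. The theorems are proved in Section~5.

\section{Results}

Let $(\mathcal A,\tau)$ be a von Neumann algebra with a normal faithful trace state, and let $\tilde{\mathcal A}$ be the $*$-algebra of affiliated operators. Random variables are selfadjoint elements of $\tilde{\mathcal A}$. They are called free if the von Neumann algebras generated by their spectral projections are free \cite{BV93}. Point masses are counted among the semicircle laws. For $n\ge2$ we put
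\[
\Tb=\frac1n\sum_{j=1}^nT_j,\qquad D_j=T_j-\Tb,\qquad M_k=\frac1n\sum_{j=1}^nD_j^k .
\]
If $n=2$ and $k$ is odd, then $M_k=0$. In all other cases we have the following result.

\begin{theorem}\label{th1}
Let $T_1,\dots,T_n$ be free identically distributed random variables and let $k\ge2$. If $k$ is odd, assume that $n\ge3$ and that $\tau(\abs{T_1}^\delta)<\infty$ for some $\delta>0$. Then $\Tb$ and $M_k$ are free if and only if $T_1$ has a semicircle law.
\end{theorem}

Theorem~\ref{th1} comes from a general criterion. For a word $w=j_1\dots j_m$ in the letters $1,\dots,n$, write $\abs w=m$ and $T_w=T_{j_1}\cdots T_{j_m}$, and let $\tilde w$ be the reversed word. An \emph{invariant form} of degree $d$ is a polynomial
\[
P=\sum_{\abs w=d}c_wT_w,\qquad c_{\tilde w}=\overline{c_w},
\]
such that the sum of $c_{j_1\dots j_d}$ over any single index is zero. Equivalently, $P$ is a selfadjoint homogeneous polynomial in $D_1,\dots,D_n$. We call $P$ \emph{symmetric} if it is unchanged by permutations of $T_1,\dots,T_n$.

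If the word $u$ consists of $s$ maximal runs of equal letters, put
\[
\beta(u)=r^s(1+r)^{\abs u-s},\qquad \beta(\varnothing)=1 .
\]
We attach to $P$ the following polynomials in $r,x,y$:
\begin{align*}
\gamma_m&=\sum_{w=uu',\ \abs u=m}c_w\,\beta(u)\beta(u'),\qquad 0\le m\le d,\\
C_{jl}&=\sum_{w=uj^al^bu'}c_w\,\beta(u)\beta(u')\,x^{\abs u+a}y^{\abs{u'}+b},\\
f_j&=\sum_{w=uj^au'}c_w\,\beta(u)\beta(u')\,x^{\abs u}y^{\abs{u'}}\,\frac{x^a-y^a}{x-y},\\
\Theta&=r\sum_{j,l}C_{jl}\overline{C}_{jl}+\sum_j\big(C_{jj}\overline{C}_{jj}-xy\,f_j\overline{f}_j\big).
\end{align*}
The sums run over all words $w$ and all factorizations of the indicated kind, with $a,b\ge1$ and $u,u'$ possibly empty. The bar conjugates coefficients only.

We call $\gamma(r):=\gamma_0(r)=\gamma_d(r)$ the \emph{determining polynomial}. It has real coefficients, $\gamma(0)=0$ and $\gamma'(0)=\sum_jc_{j\dots j}$. We shall see that $\deg\gamma\le\lfloor d/2\rfloor$. Consider the conditions
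\begin{enumerate}
\item[(A)] $\gamma'(0)\ne0$ and $\deg\gamma=\lfloor d/2\rfloor$;
\item[(B)] $\Theta(r,\cdot,\cdot)\not\equiv0$ for every nonzero complex root $r$ of $\gamma$.
\end{enumerate}

\begin{theorem}\label{th2}
Let $T_1,\dots,T_n$ be free identically distributed random variables with $\tau(\abs{T_1}^\delta)<\infty$ for some $\delta>0$. Let $P$ be an invariant form of degree $d\ge2$ satisfying \textup{(A)} and \textup{(B)}. Then $\Tb$ and $P$ are free if and only if $T_1$ has a semicircle law.
\end{theorem}

\begin{corollary}\label{cor}
\textup{(i)} For a symmetric form, condition \textup{(B)} in Theorem~\ref{th2} is equivalent to the following: $\gamma(-1)\gamma(-1/n)\ne0$, and $\gamma_0,\dots,\gamma_d$ have no common nonzero root.

\textup{(ii)} Let $n\ge3$ and $d\ge2$. Theorem~\ref{th2} applies to all invariant forms of degree $d$ outside a proper real algebraic subset. The same is true within the space of symmetric invariant forms.
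\end{corollary}

For $d=2$ the two conditions reduce to $\sum_jc_{jj}\ne0$. This is the condition of \cite{Le} and \cite{CGL} for a linear form with equal coefficients.

The first step of the proof is valid much more generally. In \cite{CGL} it was shown that freeness of a linear and a quadratic form upgrades the second moment to all moments. We have the following stronger statement.

\begin{theorem}\label{th3}
Let $T_1,\dots,T_n$ be free random variables with $\tau(\abs{T_i}^\delta)<\infty$ for all $i$ and some $\delta>0$. Let $P$ and $Q$ be selfadjoint polynomials in them, of degrees $d,d'\ge1$. Suppose that for every $i$ there is $j$ such that $T_j$ has the same law as $T_i$, the monomial $T_j^d$ occurs in $P$, and $T_j^{d'}$ occurs in $Q$. If $P$ and $Q$ are free, then all $T_i$ are bounded.
\end{theorem}

Our last result imposes no condition on the coefficients.

\begin{theorem}\label{th4}
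Let $T_1,\dots,T_n$ be free random variables with a common law $\mu$ having moments of all orders. Suppose that $\Tb$ is free from a selfadjoint polynomial $P$ in $T_1,\dots,T_n$, of degree $d$, which is not a scalar operator. Then $\mu$ has compact support and a bounded density. Its Cauchy transform $G(z)=\int(z-t)^{-1}\mu(dt)$ satisfies
\begin{equation}\label{monic}
G^{2d}=a_1(z)G^{2d-1}+\dots+a_{2d}(z),
\end{equation}
where the $a_i$ are polynomials determined by $P$ and the first $2d$ moments of $\mu$. If only finitely many free cumulants of $\mu$ are nonzero, then $\mu$ is a semicircle law.
\end{theorem}

Thus the exceptions for a given $P$, if there are any, depend on finitely many parameters. The laws that make the free Marcinkiewicz theorem fail are never among them. We do not know whether exceptions exist. A natural statistic not covered by Theorem~\ref{th2} is $\sum_{i<j}(T_i-T_j)^6$ with $n\ge3$, for which all $\gamma_m$ vanish at $r=-1/2$.

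\section{Auxiliary results. Measurable operators and free projections}

We write $\norm Z_2=\tau(Z^*Z)^{1/2}$, and $E_s(Z)=\one_{[-s,s]}(Z)$ for selfadjoint $Z$. The left support $l(Z)$ of $Z\in\tilde{\mathcal A}$ satisfies
\[
\tau(l(UZV))\le\tau(l(Z)),\qquad \tau(l(Z+Z'))\le\tau(l(Z))+\tau(l(Z')).
\]
For projections $e,f$ one has $\tau(e-e\wedge f)\le\tau(1-f)$. If $e$ and $f$ are free and $\tau(e)+\tau(f)<1$, the law of $efe$ (see \cite[Example 3.6.7]{VDN}) shows that
\begin{equation}\label{proj}
\norm{ef}\le\sqrt{\tau(e)}+\sqrt{\tau(f)}.
\end{equation}

\begin{lemma}\label{l31}
Let $Y$ and $Z$ be free. There is $s>0$ such that no nonzero projection $p\in\mathcal A$ satisfies both $\tau(pE_s(Y))\le\tau(p)/16$ and $\tau(pE_s(Z))\le\tau(p)/16$.
\end{lemma}

\begin{proof}
Choose $s$ so that $e=1-E_s(Y)$ and $f=1-E_s(Z)$ have traces less than $1/16$. Then $\norm{ef}<1/2$ by \eqref{proj}. A projection $p$ as in the statement would give
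\[
\norm{efp}_2\ge\norm p_2-\norm{E_s(Y)p}_2-\norm{E_s(Z)p}_2\ge\tfrac12\norm p_2 .\qedhere
\]
\end{proof}

The next lemma says that a polynomial is large where one of its variables is large. In the classical setting this is the idea behind \cite{Z58}.

\begin{lemma}\label{l32}
Let $T_1,\dots,T_n$ be free and put $N(t)=\max_i\tau(1-E_t(T_i))$. Let $P$ be a selfadjoint polynomial of degree $d\ge1$ in which $T_j^d$ has coefficient $c\ne0$. There is a constant $C>0$, depending only on $P$, with the following property. For fixed $\Lambda>1$ and $s>0$, the projection $p=E_{\Lambda t}(T_j)-E_t(T_j)$ satisfies
\[
\tau(pE_s(P))\le C\,N(\Lambda t)+o(1)\,\tau(p),\qquad t\to\infty .
\]
\end{lemma}

\begin{proof}
Put $Y_i=t^{-1}T_iE_{\Lambda t}(T_i)$ and $P'=P(tY_1,\dots,tY_n)$. Then $\norm{Y_i}\le\Lambda$, and $\norm{Y_i}_2\to0$ by dominated convergence. Let $\eta=c^{-1}Y_j^{-d}p$, the inverse being taken on the range of $p$. Thus $cY_j^d\eta=p$ and $\norm\eta_2\le\abs c^{-1}\norm p_2$.

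A monomial of degree $d$ other than $Y_j^d$ has the form $WY_iY_j^a$ with $i\ne j$ and $a\ge0$. By freeness,
\[
\norm{WY_iY_j^a\eta}_2\le\norm W\,\norm{Y_i}_2\,\norm{Y_j^a\eta}_2\le\Lambda^{d-1}\norm{Y_i}_2\norm\eta_2 .
\]
Monomials of lower degree enter $t^{-d}P'$ with a factor $O(t^{-1})$. Hence
\begin{equation}\label{approx}
\norm{t^{-d}P'\eta-p}_2=o(1)\norm p_2 .
\end{equation}

The difference $P-P'$ is a sum of a fixed number of terms $U(1-E_{\Lambda t}(T_i))V$. So $\tau(l(P-P'))\le CN(\Lambda t)$. For $E'=E_s(P)\wedge(1-l(P-P'))$ we therefore have
\[
\tau(E_s(P)-E')\le CN(\Lambda t),\qquad \norm{E'P'}=\norm{E'P}\le s .
\]
By \eqref{approx}, $\norm{E'p}_2\le st^{-d}\norm\eta_2+o(1)\norm p_2=o(1)\norm p_2$. It remains to note that $\tau(pE_s(P))\le\norm{E'p}_2^2+\tau(E_s(P)-E')$.
\end{proof}

For linear forms the term $CN(\Lambda t)$ can be avoided.

\begin{lemma}\label{l33}
Let $T$ and $Z$ be free, let $b\ne0$ be real, and put $p_t=1-E_t(T)$. For fixed $s$ we have $\tau(p_tE_s(bT+Z))=o(1)\,\tau(p_t)$ as $t\to\infty$.
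\end{lemma}

\begin{proof}
By Biane's subordination theorem \cite[Theorem 3.1]{Bi}, the conditional expectation of $(i-bT-Z)^{-1}$ onto the algebra of $T$ equals $(\omega-bT)^{-1}$ for some $\omega$ in the upper half-plane. Taking imaginary parts, we get for large $t$
\[
\frac{\tau(p_tE_s(bT+Z))}{1+s^2}\le\tau\big(p_t(1+(bT+Z)^2)^{-1}\big)\le\frac{\tau(p_t)}{\abs bt-\abs\omega}.\qedhere
\]
\end{proof}

\section{Auxiliary results on free cumulants}

In this section $T_1,\dots,T_n$ are free and identically distributed with all moments finite, and $L=T_1+\dots+T_n$. We write $\kappa(\cdot,\dots,\cdot)$ for joint free cumulants and $\kappa_m$ for the free cumulants of $T_1$. Introduce the formal series
\begin{align}
K_m(g)&=\sum_{a\ge0}\kappa_{m+a}g^a,\notag\\
K_m(g,h)&=\sum_{a,b\ge0}\kappa_{m+a+b}\,g^ah^b=\frac{gK_m(g)-hK_m(h)}{g-h}.\label{Kgh}
\end{align}
They converge near the origin if $T_1$ is bounded. The series $K_1$ is the $R$-transform of $T_1$. With $x=1/g$ and $v=K_2(g)$ we have $K_{m+1}=x(K_m-\kappa_m)$, that is,
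\begin{equation}\label{Km}
K_1=\kappa_1+\frac vx,\qquad K_m=x^{m-2}v-\sum_{i=2}^{m-1}\kappa_ix^{m-i},\quad m\ge2 .
\end{equation}

A partition of the positions of a word is \emph{admissible} if it is noncrossing and the letters within each block are equal. A block is \emph{inner} if it is nested in another block, and \emph{outer} otherwise. Put
\[
\varphi(w)=\sum_{\pi\ \mathrm{admissible}}\ \prod_{B\ \mathrm{outer}}K_{\abs B}(g)\prod_{B\ \mathrm{inner}}\kappa_{\abs B},\qquad\varphi(\varnothing)=1,
\]
and extend $\varphi$ linearly to polynomials. This is the moment formula of a conditionally free product in the sense of Bo\.zejko, Leinert and Speicher \cite{BLS}; polynomials in such variables are studied in \cite{CLS}.

We also need a version with two variables. Write a word $w$ from left to right along the top of a rectangle, and a word $w'$ from left to right along the bottom. Consider admissible partitions of all these points, drawn inside the rectangle, which have at least one \emph{through block}, that is, a block meeting both rows. A block is \emph{visible} from the left (right) if a new point on the left (right) side can be added to it without creating a crossing. A block of size $m$ gets the weight
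\[
K_m(g),\qquad K_m(h),\qquad K_m(g,h),\qquad\text{or}\qquad\kappa_m,
\]
according as it is visible from the left only, from the right only, from both sides, or from neither. Let $\Phi(w,w')$ be the sum over these partitions of the products of the weights. For a selfadjoint polynomial $P=\sum c_wT_w$ put $\Phi_P=\sum c_w\overline{c_{w'}}\,\Phi(w,w')$.

\begin{lemma}\label{l41}
If $P$ is free from $L$, then $\varphi(P^m)=\tau(P^m)$ for all $m\ge1$, and $\Phi_P=\kappa(P,P)$.
\end{lemma}

\begin{proof}
Write $L^{(a)}$ for $a$ consecutive arguments equal to $L$. We claim that
\[
\varphi(w)=\sum_{a\ge0}\kappa(T_w,L^{(a)})\,g^a,\qquad
\Phi(w,w')=\sum_{a,b\ge0}\kappa(T_w,L^{(b)},T_{\tilde w'},L^{(a)})\,g^ah^b .
\]
We use the formula of Krawczyk and Speicher \cite{KrSp}, \cite[Theorem 11.12]{NS}. It expresses a cumulant with products as arguments as the sum of the partitioned cumulants of the individual factors, over those noncrossing partitions which connect all the arguments. Each $L$ is an argument by itself. So the condition means that every block contains a letter and, in the second formula, that there is a through block. A block with $m$ letters and $a$ copies of $L$ contributes $\kappa_{m+a}$ if its letters are equal, and zero otherwise.

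Deleting the copies of $L$ leaves an admissible partition $\pi$. In the first formula copies of $L$ can be attached exactly to the outer blocks of $\pi$. In the second, the copies on either side can be attached exactly to the blocks visible from that side. The two sides do not interfere, since a through block separates them. Once the number of copies attached to each block from each side is prescribed, there is exactly one noncrossing way to attach them. Summing over these numbers proves the claim.

The lemma follows because mixed cumulants of free variables vanish. For unbounded variables with all moments, this fact follows from the bounded case by truncation and H\"older's inequality.
\end{proof}

Two observations will be used repeatedly. First, if $P$ is an invariant form, a partition with a singleton contributes zero to $\varphi(P)$ and to $\Phi_P$. Indeed, the letter at that position is summed freely, and the weight does not depend on it. Second,
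\begin{equation}\label{beta}
\beta(u)=\sum_\pi r^{\abs\pi},
\end{equation}
where $\pi$ runs over the admissible partitions of $u$ into intervals and $\abs\pi$ is the number of blocks. Together these show that only interval partitions without singletons contribute to $\gamma$. In particular $\deg\gamma\le\lfloor d/2\rfloor$.

\begin{lemma}\label{l42}
In the definition of $\Phi_P$ for an invariant form, replace the four weights by
\[
rx^m,\qquad ry^m,\qquad -rxy\,\frac{x^{m-1}-y^{m-1}}{x-y},\qquad 0,
\]
respectively. Then $\Phi_P$ becomes $r\Theta(r,x,y)$.
\end{lemma}

\begin{proof}
Only partitions in which every block is visible remain. Such a partition has one through block, or two adjacent ones, and a through block meets each row in an interval. The other blocks are intervals to the left or to the right of these. By \eqref{beta} they contribute $\beta(u)x^{\abs u}$ for an initial word $u$, and $\beta(u')y^{\abs{u'}}$ for a final word $u'$, in each row. Hence the partitions with two through blocks give $r^2\sum_{j,l}C_{jl}\overline C_{jl}$.

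Put $H_m=(x^{m+1}-y^{m+1})/(x-y)$ and
\[
A_{j,a}=\sum_{w=uj^au'}c_w\,\beta(u)\beta(u')\,x^{\abs u}y^{\abs{u'}},
\]
where now $a$ is fixed. Then
\begin{equation}\label{fC}
f_j=\sum_{a\ge1}H_{a-1}A_{j,a},\qquad C_{jj}=xy\sum_{a\ge1}H_{a-2}A_{j,a}.
\end{equation}
The partitions with one through block give $-rxy\sum_{j,a,b}H_{a+b-2}A_{j,a}\overline A_{j,b}$. Since $H_{a+b-2}=H_{a-1}H_{b-1}-xyH_{a-2}H_{b-2}$, this equals $r\sum_j(C_{jj}\overline C_{jj}-xyf_j\overline f_j)$.
\end{proof}

\begin{lemma}\label{l43}
Let $P$ be a symmetric invariant form and put $S=\sum_{m=0}^d\gamma_m(r)x^my^{d-m}$. If $r\ne0$ and $\gamma(r)=0$, then
\[
\Theta=\frac{(1+r)(1+nr)}{n(n-1)r^3}\;S\,\overline S .
\]
\end{lemma}

\begin{proof}
Removing the last interval in \eqref{beta} shows that $\beta(u)=r\sum_{u=u_0j^a}\beta(u_0)$ for nonempty $u$. A similar formula holds for the first interval. By \eqref{fC},
\[
xf_j-C_{jj}=\sum_ax^aA_{j,a},\qquad yf_j-C_{jj}=\sum_ay^aA_{j,a}.
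\]
Consequently
\begin{gather*}
r\sum_j(xf_j-C_{jj})=S-\gamma y^d,\qquad r\sum_j(yf_j-C_{jj})=S-\gamma x^d,\\
r^2\sum_{j,l}C_{jl}=S-\gamma\,(x^d+y^d).
\end{gather*}
At a nonzero root of $\gamma$ the first two identities give $\sum_jf_j=0$ and $r\sum_jC_{jj}=-S$. By symmetry,
\[
f_j=0,\qquad C_{jj}=-\frac S{nr},\qquad C_{jl}=\frac{(1+r)S}{n(n-1)r^2}\quad(j\ne l).
\]
Since $\gamma$ has real coefficients, the same formulas hold with bars on $f_j$, $C_{jl}$ and $S$. Substituting in the definition of $\Theta$ proves the lemma.
\end{proof}

\section{Proofs of the main results}

{\bf Proof of Theorem~\ref{th3}.}
Suppose that some $T_i$ is unbounded. Then $N(t)>0$ for all $t$, while $N(t)=O(t^{-\delta})$. Let $C$ be a constant that serves in Lemma~\ref{l32} for both $P$ and $Q$. Fix $\Lambda>1$ so large that
\[
\varepsilon:=2\Lambda^{-\delta}\le\min\Big(\frac12,\frac1{64C}\Big).
\]
There are arbitrarily large $t$ with $N(\Lambda t)\le\varepsilon N(t)$. Otherwise we would have $N(\Lambda^mt_0)\ge2^m\Lambda^{-m\delta}N(t_0)$ for some $t_0$ and all $m$, contradicting the bound on $N$.

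For such a $t$ choose $j$ so that $\tau(1-E_t(T_j))=N(t)$ and the monomials $T_j^d$, $T_j^{d'}$ occur in $P$, $Q$. The projection $p$ of Lemma~\ref{l32} has trace at least $N(t)/2>0$, and so $CN(\Lambda t)\le\tau(p)/32$. Let $s$ be given by Lemma~\ref{l31} for the pair $P,Q$. If $t$ is large enough, Lemma~\ref{l32} shows that $\tau(pE_s(P))$ and $\tau(pE_s(Q))$ are both at most $\tau(p)/16$. This is a contradiction. $\square$

\medskip
{\bf Proof of Theorem~\ref{th2}.}
If $T_1$ is semicircular, all joint cumulants of $\Tb,D_1,\dots,D_n$ of order at least three vanish, and $\kappa(\Tb,D_j)=0$. Hence $\Tb$ is free from the algebra generated by the $D_j$.

Conversely, let $\Tb$ and $P$ be free. Since $\gamma'(0)\ne0$, some $T_j^d$ occurs in $P$. By Theorem~\ref{th3} the variables are bounded. We may assume that $\kappa_2>0$. By Lemma~\ref{l41},
\begin{equation}\label{two}
\varphi(P)=\mathrm{const},\qquad\Phi_P=\mathrm{const}.
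\end{equation}

By \eqref{Km} and the cancellation of singletons, $\varphi(P)$ is a polynomial in $x$ and $v$. If $x$ is given degree one and $v$ degree two, its leading part is $x^d\gamma(v/x^2)\ne0$. So $v$ is an algebraic function of $g$. Let $\mathcal C$ be its compact Riemann surface. The functions $g$, $x$ and all $K_m$ are meromorphic on $\mathcal C$. By analytic continuation the first identity in \eqref{two} holds on $\mathcal C$, and the second on $\mathcal C\times\mathcal C$.

We shall show that $v$ has no pole on $\mathcal C$. Then $v$ is constant, so $\kappa_m=0$ for $m\ge3$, and $T_1$ is semicircular.

Suppose that $v$ has a pole, and let $t$ be a local coordinate there. All limits below are taken as $t\to0$. Put
\[
r=\lim v/x^2\in\mathbb C\cup\{\infty\},
\]
and let $\ell$ be the leading coefficient of $\gamma$. If $x$ does not tend to $0$, then \eqref{Km} gives
\begin{equation}\label{asy}
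K_m=x^m\,(v/x^2)\,(1+o(1)),\qquad m\ge2 .
\end{equation}
In that case a partition with $s$ outer blocks contributes $O(\abs x^d\abs{v/x^2}^s)$ to $\varphi(P)$. If $x\to\infty$ and the partition has an inner block, its contribution is of smaller order than this.

\smallskip
\emph{Case 1: $r=0$.} Then $x\to\infty$, and the partition with a single block dominates. Thus $\varphi(P)=x^{d-2}v\,(\gamma'(0)+o(1))\to\infty$, contrary to \eqref{two}.

\smallskip
\emph{Case 2: $r$ is finite and nonzero.} Again $x\to\infty$, and $\varphi(P)=x^d(\gamma(r)+o(1))$. So $\gamma(r)=0$.

Let $y\in\mathbb C\setminus\{0,1\}$. Since $x$ has a pole, there is $\lambda\ne0$ with $x(\lambda t)/x(t)\to y$. Evaluate $\Phi_P$ at the pair of points $(t,\lambda t)$. By \eqref{Kgh} and \eqref{Km}, the four weights of a block of size $m$, divided by $x(t)^m$, tend to
\[
r,\qquad ry^m,\qquad-ry\,\frac{1-y^{m-1}}{1-y},\qquad0 .
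\]
By Lemma~\ref{l42}, $\Phi_P/x^{2d}\to r\Theta(r,1,y)$. As $\Phi_P$ is constant, $\Theta(r,1,y)=0$ for all such $y$. Since $\Theta$ is homogeneous in $(x,y)$, this contradicts (B).

\smallskip
\emph{Case 3: $r=\infty$ and $d$ is even.} Now $\max(1,\abs x)=o(\abs v^{1/2})$. So a block of size $m\ge2$ has weight $o(\abs v^{m/2})$ unless it is an outer pair. Hence $\varphi(P)=v^{d/2}(\ell+o(1))\to\infty$, a contradiction.

\smallskip
\emph{Case 4: $r=\infty$ and $d=2\nu+1$.} A partition of $d$ points without singletons has at most $\nu$ outer blocks. Equality holds only for interval partitions into one triple and $\nu-1$ pairs. If $x$ did not tend to $0$, then \eqref{asy} would give $\varphi(P)=xv^\nu(\ell+o(1))\to\infty$. Therefore $x\to0$. So $g$ has a pole, and $K_m=o(v)$ for $m\ge3$ by \eqref{Km}.

Evaluate $\Phi_P$ at $(t,\lambda t)$ with $\lambda>0$, $\lambda\ne1$. Then $v(\lambda t)/v(t)\to y$ and $g(\lambda t)/g(t)\to z$, where $y$ and $z$ are negative integer powers of $\lambda$. Any positive $y\ne1$ can be obtained in this way. A visible block of size at least three has weight $o(v)$. A pair visible from the left only, from the right only, or from both sides has weight asymptotic to
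\[
v,\qquad yv,\qquad\text{or}\qquad\rho v,\quad\text{where}\quad\rho=\frac{1-yz}{1-z}>0 .
\]
For a word $u$ of odd length at most $d$ put
\[
B_u(y)=\sum_{2a+2b+\abs u=d}y^b\sum c_{\,i_1i_1\dots i_ai_a\,u\,l_1l_1\dots l_bl_b},
\]
the inner sum being over all letters $i_1,\dots,i_a,l_1,\dots,l_b$.

A partition of the $2d$ points without singletons has at most $d$ visible blocks, and if it has $d$, all of them are pairs. Since $d$ is odd, a partition into pairs has an odd number of through pairs. If all pairs are visible, there is exactly one. Hence
\[
\Phi_P=v^d\Big(\rho\sum_j\abs{B_j(y)}^2+o(1)\Big).
\]
By \eqref{two}, all the polynomials $B_j$ vanish identically. Consequently a partition contributes exactly zero whenever one of its rows consists of one point of a through block and otherwise of pairs of neighbours. This removes all terms with $d$ visible blocks.

Among the remaining terms, those with at most $d-2$ visible blocks, or with a visible block of size at least three, are $o(v^{d-1})$. There remain the partitions into $d-1$ visible pairs and one invisible pair. If such a partition has one through pair, the row not containing the invisible pair is of the kind just described, and the contribution is zero. Otherwise it has three adjacent through pairs, the middle one being invisible. Thus
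\[
\Phi_P=v^{d-1}\Big(\kappa_2\,y\sum_{j,i,l}\abs{B_{jil}(y)}^2+o(1)\Big),
\]
and all $B_{jil}$ vanish identically. But $\sum_jB_{jjj}(1)=\ell\ne0$. This contradiction completes the proof. $\square$

\medskip
{\bf Proof of Theorem~\ref{th1}.}
The ``if'' part was shown above. Assume that $\Tb$ and $M_k$ are free.

We first show that for even $k$ the variables are bounded. Suppose not, so that $p_t=1-E_t(T_1)\ne0$ for all $t$. Let $s$ be given by Lemma~\ref{l31} for the pair $\Tb,M_k$. Since $D_1^k\le nM_k$, we have $\norm{(1-E_u(D_1))E_s(M_k)}^2\le ns\,u^{-k}$ for $u>0$. Fix $u$ so that this is at most $1/64$. Applying Lemma~\ref{l33} to $D_1$, we obtain
\[
\norm{E_s(M_k)p_t}_2\le\tfrac18\norm{p_t}_2+\norm{E_u(D_1)p_t}_2=\big(\tfrac18+o(1)\big)\norm{p_t}_2 .
\]
The same lemma gives $\norm{E_s(\Tb)p_t}_2=o(1)\norm{p_t}_2$. For large $t$ this contradicts Lemma~\ref{l31}. So in all cases the moment assumption of Theorem~\ref{th2} is satisfied.

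If $n=2$, then $M_k=D_1^k$ generates the same von Neumann algebra as $M_2=D_1^2$. For $M_2$ we have $\gamma(r)=r/2$, and Theorem~\ref{th2} applies.

Let $n\ge3$. We verify (A) and (B) for $M_k$. Put $\alpha=(n-1)/n$ and $c=(n-2)/n>0$. Then $D_1=\sum_j\xi_jT_j$ with $\xi_1=\alpha$ and $\xi_j=-1/n$ for $j>1$. By symmetry $\gamma_m=b_mb_{k-m}$, where
\[
b_m=\sum_{j_1,\dots,j_m}\xi_{j_1}\cdots\xi_{j_m}\,\beta(j_1\dots j_m).
\]
By \eqref{beta},
\[
\sum_{m\ge0}b_ms^m=\Big(1-r\sum_j\frac{\xi_js}{1-\xi_js}\Big)^{-1}
=1+\frac{r\alpha s^2}{1-cs-\alpha(r+1/n)s^2}.
\]
Thus $b_0=1$, $b_1=0$, and $b_m=r\alpha\,q_{m-2}$ for $m\ge2$, where
\begin{equation}\label{rec}
q_0=1,\qquad q_1=c,\qquad q_m=c\,q_{m-1}+\alpha(r+1/n)\,q_{m-2}.
\end{equation}
In particular $\gamma=r\alpha\,q_{k-2}$. By \eqref{rec}, $q_m$ has degree exactly $\lfloor m/2\rfloor$ in $r$, and $q_m>0$ for $r\ge-1/n$. This proves (A) and shows that $\gamma(-1/n)\ne0$.

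At $r=-1$ the recursion reads $q_m=cq_{m-1}-\alpha^2q_{m-2}$. So $q_m=\alpha^mU_m(c/\alpha)$, where $U_m$ is a monic polynomial with integer coefficients. The number $c/\alpha=(n-2)/(n-1)$ is rational and not an integer, hence not a root of $U_m$. Therefore $\gamma(-1)\ne0$.

Now let $r\ne0$ be a root of $\gamma$. Then $k\ge4$, $q_{k-2}=0$ and $r\ne-1/n$. If $\gamma_2=(r\alpha)^2q_{k-4}$ also vanished, \eqref{rec} would give $q_{k-3}=0$. Running the recursion backwards would then give $q_0=0$. So $\gamma_2(r)\ne0$. Since $\overline{\gamma}_m=\gamma_{d-m}$, neither $S$ nor $\overline S$ vanishes identically at $r$, and (B) follows from Lemma~\ref{l43}. Theorem~\ref{th2} completes the proof. $\square$

\medskip
{\bf Proof of Corollary~\ref{cor}.}
Part (i) follows from Lemma~\ref{l43} and the relation $\overline\gamma_m=\gamma_{d-m}$.

For (ii), let $\theta_1(r),\dots,\theta_N(r)$ be the coefficients of $\Theta$ as a polynomial in $x,y$. Condition (A) says that two linear functions of the coefficients of $P$ are nonzero. Under (A), condition (B) fails exactly when the resultant of $\gamma(r)/r$ and $\sum_it_i\theta_i(r)$ vanishes identically in $t_1,\dots,t_N$. So the forms violating (A) or (B) make up a real algebraic set. By the preceding proof this set does not contain the symmetric form $M_d$. $\square$

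\medskip
{\bf Proof of Theorem~\ref{th4}.}
Put $\sigma^2=\tau(P^2)-\tau(P)^2>0$. By Lemma~\ref{l41},
\begin{equation}\label{var}
\varphi(P^2)-\varphi(P)^2=\sigma^2 .
\end{equation}
The recursion $K_{m+1}=x(K_m-\kappa_m)$ expresses $K_m$ as a polynomial of degree at most $m$ in $K_1$ and $x$, which is divisible by $x$ for $m\ge2$. So the left side of \eqref{var} is a polynomial in $K_1$ and $x$ of degree at most $2d$. On setting $x=0$ in it, only partitions into singletons survive, and $\varphi(w)$ becomes $K_1^{\abs w}$. This is multiplicative in $w$, so the polynomial vanishes at $x=0$. Hence \eqref{var} has the form
\[
x\,\Psi(K_1,x)=\sigma^2,\qquad\deg\Psi\le2d-1,
\]
where $\Psi$ and $\sigma^2$ depend only on $P$ and $\kappa_1,\dots,\kappa_{2d}$.

It follows that the formal series $K_1(g)$ is algebraic, and therefore convergent. So the free cumulants, and with them the moments, grow at most exponentially, and $\mu$ has compact support. For $g=G(z)$ with $\abs z$ large we have $K_1(g)=z-1/G$. Thus
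\[
\sigma^2G=\Psi(z-1/G,\,1/G).
\]
Multiplying by $G^{2d-1}/\sigma^2$ gives \eqref{monic}. The roots of a monic equation are locally bounded functions of its coefficients. Hence $G$ is bounded in the upper half-plane, and $\mu$ has a bounded density.

Finally, suppose that only finitely many $\kappa_m$ are nonzero, among them one with $m\ge3$. Then the $K_m$ are polynomials and \eqref{var} holds for all real $g$. As $g\to+\infty$ we have $\abs v\to\infty$ and $K_m=o(v)$ for $m\ge3$. Write $P=\sum c_wT_w$ and
\[
Q_j=\sum_{w=uju'}c_w\,\varphi(u)\,T_{u'} .
\]
These polynomials depend on $g$ and have degree less than $d$.

Expand $\varphi(P^2)$ over partitions of concatenated words $ww'$. The partitions in which no block meets both $w$ and $w'$ give $\varphi(P)^2$. In every other partition exactly one outer block meets both words. Note that $\varphi(u)=\varphi(\tilde u)$ is real. If this block is a pair, the total contribution is therefore $v\sum_j\tau(Q_jQ_j^*)$. If it has size $m\ge3$, the contribution is $K_m$ times a sesquilinear form in $(Q_1,\dots,Q_n)$ which does not depend on $g$.

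Since $\mu$ has infinite support, the alternating products of its orthogonal polynomials in the $T_j$ are nonzero and mutually orthogonal. So $Q\mapsto\tau(QQ^*)$ is positive definite on the finite-dimensional space of noncommutative polynomials of degree less than $d$. Consequently
\[
\sigma^2=v\,(1+o(1))\sum_j\tau(Q_jQ_j^*).
\]
The coefficients of degree $d-1$ of the $Q_j$ are the coefficients of degree $d$ of $P$. They are independent of $g$ and not all zero. Hence the last sum is bounded away from zero, which contradicts $\abs v\to\infty$. $\square$

\end{document}
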